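\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title[Non-round convex $\lambda$-hypersurfaces]
{A short construction of non-round convex $\lambda$-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Cheng, Lai and Wei: if $n\ge2$ and
$-\frac{2}{\sqrt{n+2}}<\lambda<0$, then $\R^{n+1}$ contains a compact embedded convex
$\lambda$-hypersurface which is not round. The proof shoots from the equator and rests on the
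concavity of the support function in a suitable variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n\subset\R^{n+1}$ be a hypersurface with position vector $X$, inward unit normal $\nu$
and mean curvature $H$, so that $H>0$ on round spheres. Given $\lambda\in\R$, one calls $\Sigma$ a
$\lambda$-hypersurface when
\begin{equation}\label{eq:main}
H+\langle X,\nu\rangle=\lambda .
\end{equation}
This is the Euler--Lagrange equation of the Gaussian isoperimetric problem; see Cheng and Wei
\cite{CW} and McGonagle and Ross \cite{MR}. Its solutions with $\lambda=0$ are the self-shrinkers
of mean curvature flow.

We begin with the known examples. Besides hyperplanes and round cylinders, there is for each
$\lambda$ a round sphere centered at the origin, whose radius is
\[
R=\frac{-\lambda+\sqrt{\lambda^2+4n}}{2}.
\]
Shooting methods, going back to Angenent \cite{A}, have produced embedded examples of type
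$\mathbb S^1\times\mathbb S^{n-1}$ \cite{CW1,CLW2}, immersed spheres \cite{LW}, and, for
sufficiently large $\lambda>0$, embedded spheres which are mean convex but not convex \cite{CLW3}.

We turn to rigidity. A compact embedded convex $\lambda$-hypersurface is round if $\lambda=0$, by
Abresch and Langer \cite{AL} and Huisken \cite{H}, and also if $\lambda>0$, by Heilman \cite{Hei}.
For $\lambda<0$, Chang \cite{C} found closed embedded planar solutions other than circles, and Sun
\cite{S} asked for a compact convex example in $\R^3$ other than the sphere. Cheng, Lai and Wei
\cite{CLW} answered this question, in all dimensions, with the following theorem. Our purpose is to
give it a simpler proof.

\begin{theorem}[Cheng--Lai--Wei]\label{thm}
Let $n\ge2$ and $-\frac{2}{\sqrt{n+2}}<\lambda<0$. Then some smooth embedded convex
$\lambda$-hypersurface $\Sigma^n\subset\R^{n+1}$ is diffeomorphic to $\mathbb S^n$ but isometric to
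no round sphere. It can be chosen with all principal curvatures positive.
\end{theorem}

The proof in \cite{CLW}, which is the only one we know of, shoots a profile curve from the axis of
rotation. It uses a singular initial value problem, a blow-up lemma from \cite{LW}, the
linearizations at the plane and at the sphere, and a chain of quantitative estimates for solutions
near the plane. None of these is needed below.

We start instead from an equator of radius $b>R$, where the equation is regular, and follow the
curve only as long as the meridian curvature exceeds the other principal curvatures. This condition
says exactly that the support function is a concave function of the axial component of the normal.
One tangent line inequality shows that the condition breaks down when $b$ is large. One
differentiation of \eqref{eq:main} shows that it persists when $b$ is close to $R$. The largest $b$
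for which it persists gives the hypersurface. From the theory of differential equations we use only
existence, uniqueness, continuation and continuous dependence for smooth ordinary differential
equations.

\begin{remark}
The plan of shooting between the round sphere and a flat limit is that of \cite{CLW}. Profile curves
issuing from the plane of symmetry appear in \cite{A,CW1,CLW2,CLW3}, and parametrizing a convex curve
by its normal is classical. Our Proposition \ref{prop:near} is a nonlinear counterpart of the maximum
principle that \cite{CLW}, following Drugan and Kleene \cite{DK}, applies to derivatives of the
linearized equation. The monotone quantity in Lemma \ref{lem:bounds} is modeled on the first integral
of \cite{AL}.
\end{remark}

\section{Preliminaries}

Put $\mu=-\lambda>0$, so that $R-n/R=\mu$. Write the points of $\R^{n+1}$ as
$(x,y)\in\R\times\R^n$ and let $r=|y|$. Consider a curve $(x(\theta),r(\theta))$ with $r>0$ and
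\begin{equation}\label{eq:ode}
\dot x=\frac{\cos\theta}{\kappa},\qquad \dot r=-\frac{\sin\theta}{\kappa},
\end{equation}
where $\kappa>0$ and a dot stands for $d/d\theta$. The hypersurface of revolution $X=(x,r\alpha)$,
$\alpha\in\mathbb S^{n-1}$, has unit normal $\nu=-(\sin\theta,\alpha\cos\theta)$. Its principal
curvatures are $\kappa$, along the meridian, and $k$, repeated $n-1$ times, and its support function
is $h=-\langle X,\nu\rangle$, where
\[
k=\frac{\cos\theta}{r},\qquad h=x\sin\theta+r\cos\theta .
\]
Thus \eqref{eq:main} reads
\begin{equation}\label{eq:H}
H=\kappa+(n-1)k=h-\mu .
\end{equation}
From now on we take \eqref{eq:H} as the definition of $\kappa$ as a function of $(\theta,x,r)$. Then
\eqref{eq:ode} is a smooth system on the open set
$\Omega=\{(\theta,x,r)\in\R^3: r>0,\ \kappa>0\}$, and its solutions generate
$\lambda$-hypersurfaces.

For $b\ge R$, consider the maximal solution with
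\[
x(0)=0,\qquad r(0)=b .
\]
By uniqueness, $x$ is odd and $r$ is even. For $b=R$ the solution is the semicircle
$(R\sin\theta,R\cos\theta)$, $|\theta|<\pi/2$. For $b>R$ we have
$\kappa(0)-k(0)=b-n/b-\mu>0$. In that case let $T=T(b)$ be the largest number in $(0,\pi/2]$ such
that the solution exists and satisfies $\kappa>k$ on $[0,T)$, and put
\[
\G=\{\,b>R:\ T(b)=\pi/2\,\}.
\]

For $|\theta|<\pi/2$ we also use the variable $\xi=\sin\theta$. We write $h(\theta)=u(\xi)$, and a
prime stands for $d/d\xi$.

\begin{lemma}\label{lem:id}
Wherever the solution exists and $|\theta|<\pi/2$, we have
\begin{gather}
u'=x-r\tan\theta,\qquad \frac1k=u-\xi u',\qquad \frac1\kappa=\frac1k+(1-\xi^2)u'',
\label{eq:radii}\\
\kappa^2(1-\xi^2)\,u'''=\bigl(3\kappa^2+(n-1)k^2\bigr)\,\xi u''-u' .\label{eq:key}
\end{gather}
In particular, $\kappa-k$ and $u''$ have opposite signs.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $\dot h=x\cos\theta-r\sin\theta$. This gives the first formula, and then
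$u-\xi u'=r/\cos\theta$ is the second. Differentiating the first formula in $\theta$ gives
$u''\cos\theta=(1/\kappa-1/k)/\cos\theta$, which is the third. It follows that
\[
k'=k^2\xi u'',\qquad \kappa'=\kappa^2\bigl(3\xi u''-(1-\xi^2)u'''\bigr).
\]
Inserting these into $\kappa'+(n-1)k'=u'$, the derivative of \eqref{eq:H}, we get \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $b>R$.
\begin{enumerate}
\item On $[0,T)$ the function $x$ increases, $r$ decreases, $u''<0$, and
\[
H/n\le\kappa\le H,\qquad (b-\mu)e^{-b^2/2}\le H\le b-\mu .
\]
\item The limits $x(T)$ and $r(T)$ exist and are finite. If $r(T)>0$, the solution continues
beyond $T$.
\item If $T<\pi/2$, then $r(T)>0$ and $u''(\sin T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,T)$ we have $\kappa>k>0$. This gives the monotonicity of $x$ and $r$, the sign of $u''$, and
$H/n\le\kappa\le H$. Since $u(0)=b$ and $u'(0)=0$, concavity gives $H=u-\mu\le b-\mu$. Since
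$x\ge0$ and $\dot r\le0$,
\[
\dot H=x\cos\theta-r\sin\theta\ge-r\sin\theta=\kappa\, r\dot r\ge H r\dot r .
\]
Hence $He^{-r^2/2}$ is nondecreasing, which gives the lower bound for $H$.

Thus $\kappa$ has a positive lower bound on $[0,T)$. Therefore $\dot x$ and $\dot r$ are bounded,
and the limit point $(T,x(T),r(T))$ lies in $\Omega$ if $r(T)>0$. This proves (2).

If $T<\pi/2$, then $r=\cos\theta/k\ge\cos T/(b-\mu)$ on $[0,T)$. So the solution continues beyond
$T$, and the maximality of $T$ forces $\kappa(T)=k(T)$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:closed}
The set $\G$ is closed in $(R,\infty)$.
\end{lemma}

\begin{proof}
Suppose $T(b)<\pi/2$. At $\xi=\sin T$ we have $u''=0$ and $u'<0$, so $u'''>0$ by \eqref{eq:key}.
Hence $\kappa<k$ at some $\theta_1\in(T,\pi/2)$. By continuous dependence, the solutions with nearby
initial values also exist on $[0,\theta_1]$ and have $\kappa<k$ at $\theta_1$. These values are
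therefore not in $\G$.
\end{proof}

\section{Behavior at the two ends of the family}

We show that $\G$ is bounded and nonempty. The first fact comes from $\lambda<0$, and the second
from $\lambda>-\frac{2}{\sqrt{n+2}}$.

\subsection{Behavior for a large equator}

\begin{proposition}\label{prop:far}
If $\mu>0$, then $\G$ is bounded.
\end{proposition}

\begin{proof}
Let $b\in\G$ with $b>3\mu/2$. On $[0,1)$ the function $u=\mu+H$ is concave and larger than $\mu$.
Hence each of its tangent lines takes a value at least $\mu$ at $1$. By \eqref{eq:radii}, for
$0\le\theta<\pi/2$ this means
\begin{equation}\label{eq:tangent}
\mu\le u+(1-\xi)u'=x+\frac{r\cos\theta}{1+\sin\theta}\le x+\frac{b\cos\theta}{1+\sin\theta}.
\end{equation}
Define $\theta_1\in(0,\pi/2)$ by $b\cos\theta_1=3\mu/2$. The derivative of $h/\cos\theta$ is
$x/\cos^2\theta\ge0$, so $h\ge b\cos\theta$. On $[0,\theta_1]$ we therefore have
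\[
n\kappa\ge H\ge b\cos\theta-\mu\ge\tfrac13\,b\cos\theta ,
\]
that is, $\dot x\le 3n/b$. Now \eqref{eq:tangent} at $\theta_1$ gives
\[
\mu\le\frac{3\pi n}{2b}+\frac{3\mu}{2(1+\sin\theta_1)} .
\]
As $b\to\infty$ we have $\theta_1\to\pi/2$, and the right side tends to $3\mu/4<\mu$. So $b$ is
bounded.
\end{proof}

\subsection{Behavior near the round sphere}

\begin{proposition}\label{prop:near}
If $\mu<\frac{2}{\sqrt{n+2}}$, then $\G$ contains every $b>R$ sufficiently close to $R$.
\end{proposition}

\begin{proof}
The increasing function $t-n/t$ equals $\mu$ at $t=R$ and equals $\frac{2}{\sqrt{n+2}}$ at
$t=\sqrt{n+2}$. Hence $R<\sqrt{n+2}$, and
\[
m:=\mu+\frac{n}{\sqrt{n+2}}<\mu+\frac nR=R .
\]
Fix $\theta_0\in(0,\pi/2)$ with $R\sin^2\theta_0>m$. If $b$ is close to $R$, then by continuous
dependence the solution exists on $[0,\theta_0]$, satisfies $h>m$ there, and has
$x(\theta_0)\sin\theta_0>m$. For $\theta_0\le\theta<T$ we also have
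$h\ge x\sin\theta\ge x(\theta_0)\sin\theta_0>m$. Thus $H>n/\sqrt{n+2}$ on all of $[0,T)$. By the
Cauchy--Schwarz inequality and $\kappa\ge H/n$, the coefficient in \eqref{eq:key} satisfies
\[
c:=3\kappa^2+(n-1)k^2\ge\frac{H^2}{n}+2\kappa^2\ge\frac{n+2}{n^2}\,H^2>1
\quad\text{on }[0,T).
\]

We claim that $u'''<0$ on $(0,\sin T)$. For small $\xi>0$ this holds because the right side of
\eqref{eq:key} is $(c(0)-1)u''(0)\,\xi+o(\xi)$. If $u'''$ had a first zero $\xi_0\in(0,\sin T)$, then
$u'(\xi_0)=\int_0^{\xi_0}u''\,d\xi\ge\xi_0u''(\xi_0)$, and at $\xi_0$ equation \eqref{eq:key} would
give
\[
0=c\,\xi_0u''-u'\le(c-1)\,\xi_0u''<0 .
\]
This proves the claim. Consequently $u''\le u''(0)<0$ on $[0,\sin T)$, and Lemma
\ref{lem:bounds}(3) rules out $T<\pi/2$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:closed} and Propositions \ref{prop:far} and \ref{prop:near}, the set $\G$ has a
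largest element $b>R$. We consider the solution with this initial value.

\smallskip
\emph{The curve reaches the axis.} Suppose $r(\pi/2)>0$. By Lemma \ref{lem:bounds} the solution
continues beyond $\pi/2$, and $\kappa(\pi/2)>0=k(\pi/2)$. So $\kappa>k$ on the compact interval
$[0,\pi/2]$. The same then holds for slightly larger initial values, contrary to the choice of $b$.
Hence $r(\pi/2)=0$.

For $|\theta|<\pi/2$ the slope $dr/dx=-\tan\theta$ is decreasing. The curve is thus the graph of a
positive concave function of $x$ which tends to zero at both ends. Rotating its closure, we obtain
the boundary $\Sigma$ of a convex body with the origin in its interior. Away from the two poles,
$\Sigma$ is a smooth $\lambda$-hypersurface with positive principal curvatures.

\smallskip
\emph{The poles are smooth.} By symmetry it suffices to treat the half $x>0$ of $\Sigma$, which is
a graph over the ball $B=\{y\in\R^n:|y|<b\}$. Regard $x$ and $H=h-\mu$ as functions of $y$. Both are
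continuous on $B$. Since $d\theta/dr=-\kappa/\sin\theta$, we have
$\frac{d}{dr}(r^nk)=\frac{d}{dr}(r^{n-1}\cos\theta)=r^{n-1}H$. Integrating this from $r=0$, and
using \eqref{eq:ode} and $\dot H=x\cos\theta-r\sin\theta$, we find for $y\ne0$
\begin{equation}\label{eq:pole}
k(y)=\int_0^1t^{n-1}H(ty)\,dt,\qquad
\nabla x=-\frac{k}{\sin\theta}\,y,\qquad
\nabla H=\kappa\Bigl(1-\frac{xk}{\sin\theta}\Bigr)y ,
\end{equation}
where $\kappa=H-(n-1)k$ and $\sin\theta=\sqrt{1-k^2|y|^2}>0$. If $x,H\in C^j(B)$ for some $j\ge0$,
then the first formula extends $k$ to a function in $C^j(B)$, and the other two give
$x,H\in C^{j+1}(B)$. By induction $x$ is smooth on $B$. Its Hessian at $y=0$ is $-k(0)I$, so all
principal curvatures at the pole equal $k(0)=H(0)/n$. This is positive by Lemma \ref{lem:bounds},
and \eqref{eq:main} holds at the pole by continuity.

Thus $\Sigma$ is a smooth embedded convex $\lambda$-hypersurface with positive principal curvatures,
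and radial projection maps it diffeomorphically onto $\mathbb S^n$.

\smallskip
\emph{$\Sigma$ is not round.} On the equator $\kappa>k=1/b$, so by the Gauss equation some sectional
curvature there exceeds $b^{-2}$. On the other hand, $(1/k)'=-\xi u''\ge0$ on $[0,1)$, so
$k\le1/b$, and all sectional curvatures at the poles are at most $b^{-2}$. Hence $\Sigma$ does not
have constant curvature and is isometric to no round sphere.
\end{proof}

\begin{remark}
The hypersurface constructed here is oblate: $\kappa>k$ everywhere except at the poles, which are
its only umbilic points. We do not claim that it is unique, nor that it coincides with the example
of \cite{CLW}.
\end{remark}

\begin{remark}
The construction also works for $n=1$, with $k=\cos\theta/r$ as an auxiliary function. For
$-\frac{2}{\sqrt3}<\lambda<0$ it gives a convex solution with two axes of symmetry, whose curvature
is larger than $1/b$ at $\theta=0$ and at most $1/b$ at $\theta=\pi/2$. This recovers the existence
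of Chang's curves with $2$-symmetry \cite{C}.
\end{remark}

\end{document}
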